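\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem[sibling=theorem,style=definition]{remark}

\newcommand{\form}{\mathcal{F}}

\title{Separating Abecedarian ABPs and Formulas by Counting Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nisan asked whether algebraic branching programs (ABPs) are more powerful than formulas when the variables do not commute. Chatterjee separated the \emph{abecedarian} versions of these models, using depth reduction, homogenisation, degree amplification and a lower bound for multilinear formulas. We prove this separation with one walk down the formula and one union bound. No earlier result is needed.

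For Chatterjee's polynomial $P_{n,d}$, over any field, we obtain the following.
\begin{itemize}
\item $P_{n,d}$ has an abecedarian ABP of size $O(nd)$.
\item For $d\le n$, its abecedarian formulas have size at least $(n/d)^{\log d}$.
\end{itemize}
At logarithmic degree this is the bound $n^{\Omega(\log\log n)}$, now with the optimal constant in the exponent. The same argument shows that making a formula abecedarian can increase its size super-polynomially.
\end{abstract}

\section{Introduction}

Algebraic complexity measures how many additions and multiplications it takes to compute a polynomial. Two of its basic models are formulas, which cannot reuse intermediate results, and algebraic branching programs (ABPs), which add up products of edge labels along the paths of a graph. ABPs simulate formulas efficiently, and the converse is believed to fail.

We work with non-commuting variables, so a monomial is a word. In this setting Nisan \cite{N91} characterised the size of ABPs by matrix ranks, and asked whether they are super-polynomially stronger than formulas. To our knowledge the question is still open, but separations are known for restricted formulas. Lagarde, Limaye and Srinivasan \cite{LLS19} handled formulas with a unique parse tree. Tavenas, Limaye and Srinivasan \cite{TLS22} handled homogeneous formulas, with a bound of $(\log n)^{\Omega(\log d)}$ for the product of $d$ matrices of order $n$; this is not super-polynomial when $d=\log n$. Chatterjee \cite{C21} handled \emph{abecedarian} formulas at degree $\log n$. The purpose of this paper is to give a short proof of that last result.

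\subsection{Abecedarian Polynomials and Their Models}

Divide the variables into buckets $X_1,\dots,X_m$. A polynomial is \emph{abecedarian} if the bucket index never decreases as one reads any of its monomials from left to right. This notion, from \cite{C21}, extends the ordered polynomials of Hrube\v{s}, Wigderson and Yehudayoff \cite{HWY11}.

In an abecedarian formula, each gate carries an interval of buckets. The monomials computed at the gate must stay inside this interval and must begin in its first bucket. Abecedarian ABPs are labelled in a similar way. The definitions are recalled in Section~\ref{sec:prelim}.

\subsection{Our Main Results}

The hard polynomial, called $\mathsf{linked\_CHSYM}_{n,d}$ in \cite{C21}, is
\[
P_{n,d}=\sum_{1\le i_0\le i_1\le\dots\le i_d\le n}x_{i_0,i_1}\,x_{i_1,i_2}\cdots x_{i_{d-1},i_d}.
\]
Its buckets are $X_i=\{x_{i,j}: i\le j\le n\}$ for $i\in[n]$. The next statement contains the main theorem (Theorem~1.1) of \cite{C21}.

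\begin{restatable}[The Separation]{theorem}{mainThm}\label{thm:main}
Over any field, and for all $n,d\ge1$:
\begin{enumerate}
\item $P_{n,d}$ has an abecedarian ABP of size $n(d+1)$;
\item if $d\le n$, every abecedarian formula for $P_{n,d}$ has size at least $(n/d)^{\log d}$.
\end{enumerate}
In particular, abecedarian formulas for $P_{n/2,\log n}$ have size at least $n^{(1-o(1))\log\log n}$.
\end{restatable}

The lower bound depends only on which sets of buckets appear in monomials.

\begin{restatable}[Many Bucket Sets Force Many Leaves]{theorem}{countThm}\label{thm:count}
Let $f$ be abecedarian with respect to $X_1,\dots,X_m$, and let $1\le d\le m$. Suppose that for all $i_1<\dots<i_d$ in $[m]$, some monomial $y_1\cdots y_d$ with $y_j\in X_{i_j}$ for every $j$ occurs in $f$. Then every abecedarian formula for $f$ has at least $(m/d)^{\log d}$ leaves.
\end{restatable}

\subsection{Proof Overview}

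The argument in \cite{C21} balances the formula following Brent \cite{B74}, homogenises it following Raz \cite{R13}, and puts it in a ``linked'' normal form. It then composes the formula with itself to raise the degree, converts the result into a formula for an elementary symmetric polynomial, and applies the lower bound of Hrube\v{s} and Yehudayoff \cite{HY11}. We leave the formula as it is, and argue in two steps.

\begin{description}
\item[Step 1:] Follow a monomial of degree $d$ down the formula, keeping the longer piece whenever it is cut in two. At least $\log d$ cuts are made before a leaf is reached, and the labels at each cut name one bucket of the monomial.
\item[Step 2:] A leaf has only one path to its root. So all monomials that reach it share the same $\log d$ or more buckets, and these account for at most a $(d/m)^{\log d}$ fraction of the $d$-element sets of buckets.
\end{description}

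\paragraph*{Where the Ideas Come From}
Counting the monomials that one gate can serve is the classical route to \emph{monotone} lower bounds; for formulas, see Shamir and Snir \cite{SS79} and Snir \cite{S80}. Descending into the factor of larger degree underlies the balanced products of \cite{HY11} and the log-product bound of Cseresnyes and Seiwert \cite{CS21}. The closest argument we know is that of Komarath, Pandey and Rahul \cite{KPR20}, who bound the number of monomials served by a gate of a monotone formula in terms of treedepth.

Our contribution is the observation that abecedarian labels make this counting work directly, even for inhomogeneous formulas with cancellations. The model, the polynomial and the ABP are all due to Chatterjee.

\subsection{Other Results: Tightness and the Cost of Being Abecedarian}

The usual divide-and-conquer construction shows that the constant in our exponent cannot be improved.

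\begin{restatable}[A Matching Upper Bound]{observation}{upperObs}\label{obs:upper}
$P_{n,d}$ has an abecedarian formula with at most $n^2(2n)^{\lceil\log d\rceil}$ leaves. Hence, if $d\to\infty$ and $d=n^{o(1)}$, its smallest abecedarian formula has size $n^{(1\pm o(1))\log d}$.
\end{restatable}

Chatterjee \cite[Section 1.2]{C21} asked whether a formula for an abecedarian polynomial can always be made abecedarian at small cost, however many buckets there are. A positive answer would have settled Nisan's question. The answer is negative.

\begin{restatable}[No Efficient Conversion in General]{corollary}{convCor}\label{cor:conv}
The polynomial $(1+x_1)\cdots(1+x_n)-1$ is abecedarian with respect to the buckets $X_i=\{x_i\}$ and has a formula of size $O(n)$. Its abecedarian formulas, for these buckets, have size $n^{\Omega(\log n)}$.
\end{restatable}

\subsection{Structure of the Paper}

Section~\ref{sec:prelim} fixes the definitions. Step 1 is carried out in Section~\ref{sec:structure}, and Step 2 in Section~\ref{sec:main}, which completes the separation. Section~\ref{sec:rest} proves the two additional results and comments on one step of the original proof.

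\section{Preliminaries}\label{sec:prelim}

The field is arbitrary and logarithms are to base $2$. A monomial \emph{occurs} in a polynomial if its coefficient is non-zero. The definitions below are Definitions 2.3, 2.5 and 2.6 of \cite{C21}. Throughout, numbering refers to the March 2021 version of that paper.

\subsection{Abecedarian Polynomials}

Fix an ordered partition $X_1,\dots,X_m$ of the variables into buckets.

\begin{definition}[Types]
Let $1\le a\le b\le m+1$. A polynomial has \emph{type} $[a,a)$ if it is a constant. For $a<b$, it has \emph{type} $[a,b)$ if it is abecedarian, has no constant term, and each of its monomials has its first variable in $X_a$ and its last variable in $X_a\cup\dots\cup X_{b-1}$.
\end{definition}

\subsection{Abecedarian ABPs and Formulas}

An ABP is a layered directed graph whose edges are labelled by linear forms. The polynomial \emph{between} two vertices is the sum, over all paths from one to the other, of the ordered product of the edge labels. The ABP computes the sum of these polynomials over all pairs consisting of a vertex in the first layer and a vertex in the last layer. Its size is its number of vertices.

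\begin{definition}[Abecedarian ABPs]
An ABP is \emph{abecedarian} if its vertices carry bucket indices such that the polynomial between distinct vertices with indices $a$ and $b$ has type $[a,b+1)$. For $b<a$ this means that the polynomial is zero.
\end{definition}

A formula is a binary tree with variables or constants at its leaves, and with $+$ or $\times$ at its other gates. Children are ordered. The size is the number of gates, leaves included.

\begin{definition}[Abecedarian Formulas]\label{def:formula}
An \emph{abecedarian formula} for $f$ is a collection $\form=(\form_1,\dots,\form_m)$ of formulas whose outputs add up to $f$. Every gate is labelled by an interval $[a,b)$ and computes a polynomial of that type. The labels satisfy the following rules.
\begin{itemize}
\item The root of $\form_i$ has label $[i,m+1)$.
\item A sum gate has the same label as its children.
\item The left and right children of a product gate with label $[a,b)$ have labels
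\begin{enumerate}
\item[(i)] $[a,a)$ and $[a,b)$, or
\item[(ii)] $[a,b)$ and $[b,b)$, or
\item[(iii)] $[a,c+1)$ and $[c,b)$, for some $a\le c<b$.
\end{enumerate}
\end{itemize}
The size of $\form$ is the total size of the $\form_i$.
\end{definition}

We call a product gate of kind (iii) a \emph{cutting gate} with \emph{index} $c$. Neither of its children has a constant term, and every monomial of its right child begins in $X_c$. Every other product gate has a child that computes a constant. These are the only facts about the labels that the lower bound uses.

\section{A Structural Statement}\label{sec:structure}

For a leaf $\ell$ of an abecedarian formula, let $S_\ell\subseteq[m]$ be the set of indices of the cutting gates on the path from $\ell$ to its root. This set depends on the leaf alone.

\begin{lemma}[Some Leaf Names Many Buckets]\label{lem:walk}
Let $\form$ be an abecedarian formula for $f$. Suppose that $w=y_1\cdots y_d$ occurs in $f$, where $d\ge1$, $y_j\in X_{i_j}$ and $i_1<\dots<i_d$. Then some leaf $\ell$ satisfies
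\[
S_\ell\subseteq\{i_1,\dots,i_d\}\qquad\text{and}\qquad|S_\ell|\ge\log d .
\]
\end{lemma}

\begin{proof}
We walk down the formula, holding a non-empty contiguous segment $u$ of $w$ that occurs in the polynomial of the current gate. Start with $u=w$ at a root where $w$ occurs.
\begin{itemize}
\item At a sum gate, or at a product gate with a constant child, $u$ occurs in one of the children. Move to that child.
\item At a cutting gate, we can write $u=u'u''$ with $u'$ occurring in the left child and $u''$ in the right child. Both pieces are non-empty. If $u''$ begins with $y_j$, then the index of the gate is $i_j$. Keep the longer piece, breaking ties arbitrarily, and move to its child.
\end{itemize}
The walk ends at a leaf $\ell$, where $u$ has length $1$. The length changes only at cutting gates, and each of them leaves at least half of it. So the walk meets at least $\log d$ cutting gates.

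Each of these gates has some index $i_j$ and separates $y_{j-1}$ from $y_j$. No later segment contains both of these letters, so no $j$ is used twice. The indices are therefore distinct elements of $\{i_1,\dots,i_d\}$.
\end{proof}

\section{Separating Abecedarian ABPs from Abecedarian Formulas}\label{sec:main}

\subsection{Counting the Leaves}

\countThm*

\begin{proof}
Let the formula have $s$ leaves, and let $T$ be a uniformly random $d$-element subset of $[m]$. A fixed set of $k\le d$ indices is contained in $T$ with probability
\[
\frac dm\cdot\frac{d-1}{m-1}\cdots\frac{d-k+1}{m-k+1}\le\Big(\frac dm\Big)^k,
\]
and a larger set is never contained in $T$. By Lemma~\ref{lem:walk}, every $T$ contains one of the sets $S_\ell$ with $|S_\ell|\ge\log d$. The union bound gives $1\le s\cdot(d/m)^{\log d}$.
\end{proof}

\subsection{Proof of the Separation}

\mainThm*

\begin{proof}
For the ABP, take vertices $(k,i)$ with $0\le k\le d$ and $i\in[n]$, and give $(k,i)$ the bucket index $i$. For $1\le k\le d$ and $i\le j$, join $(k-1,i)$ to $(k,j)$ by an edge labelled $x_{i,j}$. The paths from layer $0$ to layer $d$ spell out the monomials of $P_{n,d}$, once each. Along a non-empty path from index $a$ to index $b$, the buckets of the variables start at $a$, never decrease, and never exceed $b$. So the ABP is abecedarian.

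For the lower bound, let $i_1<\dots<i_d$ be in $[n]$. The monomial $x_{i_1,i_2}\cdots x_{i_{d-1},i_d}\,x_{i_d,n}$ occurs in $P_{n,d}$, and its $j$-th variable lies in $X_{i_j}$. So Theorem~\ref{thm:count} applies with $m=n$. For $P_{n/2,\log n}$, the resulting bound is
\[
\Big(\frac{n}{2\log n}\Big)^{\log\log n}=n^{(1-o(1))\log\log n}.\qedhere
\]
\end{proof}

\section{Proofs of the Remaining Statements}\label{sec:rest}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Tightness of the Bound}

\upperObs*

\begin{proof}
For $a\le b$, let $Q_k^{a,b}$ be the sum of the monomials of $P_{n,k}$ with $i_0=a$ and $i_k=b$. It has type $[a,e)$ whenever $b<e\le n+1$. We have $Q_1^{a,b}=x_{a,b}$, and for $k\ge2$,
\[
Q_k^{a,b}=\sum_{c=a}^{b}Q_{\lceil k/2\rceil}^{a,c}\cdot Q_{\lfloor k/2\rfloor}^{c,b}.
\]
To obtain a formula with root label $[a,e)$, give the displayed sums and products this label. Then build the two factors recursively, with root labels $[a,c+1)$ and $[c,e)$. By induction, there are at most $(2n)^{\lceil\log k\rceil}$ leaves.

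Now let $\form_a$ compute $\sum_{b\ge a}Q_d^{a,b}$, taking $e=n+1$. This uses at most $n^2$ of the formulas above. The size is at most twice the number of leaves, so the second claim follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Formulas That Cannot Be Made Abecedarian}

\convCor*

\begin{proof}
The defining expression is a formula of size $O(n)$. The monomials of the polynomial are exactly the words $x_{i_1}\cdots x_{i_d}$ with $d\ge1$ and $i_1<\dots<i_d$. Theorem~\ref{thm:count} with $d=\lfloor\sqrt n\rfloor$ gives the lower bound $n^{(1/4-o(1))\log n}$.
\end{proof}

\begin{remark}[On a Step of the Original Proof]
Theorem~\ref{thm:count} also applies to the polynomial $\sum_{i_1\le\dots\le i_d}x_{i_1}\cdots x_{i_d}$ with singleton buckets. For $n/2$ variables and $d=\log n$, this conflicts with Observation 5.3 of \cite{C21}, which asserts an abecedarian formula of polynomial size. The formula given there has factors $1+\sum_j t^jx_i^j$. These mix constant and non-constant terms, so they have no type, and that formula does not satisfy Definition~\ref{def:formula}. Our proof has no such step, and so establishes the main theorem of \cite{C21} for the model as defined there.

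The requirement that monomials at a gate labelled $[a,b)$ begin exactly in $X_a$ is essential to our argument, as it is to the linking step (Observation 5.2) of \cite{C21}. We make no claim about formulas that drop this requirement.
\end{remark}

\end{document}
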